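# Classification and Dynamics of Singular Soliton Molecules of the Nonlinear Schrödinger Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all singular soliton molecules of the defocusing nonlinear Schrödinger equation (NLSE). We allow any number $n$ of real poles and arbitrary smooth tails that are square integrable together with their derivatives. We prove that every such field is an $n$-fold Darboux transform of a smooth one. It therefore has a unique global evolution, which conserves $n$. Every pole acquires an asymptotic velocity, also in the presence of radiation and of real or multiple eigenvalues. A solution stays localized if and only if it carries no radiation and its $n$ eigenvalues are distinct and have a common real part. This gives every molecule in closed form, including the known two-pole molecule built on the seed $1/x$. Finally, all molecules have zero binding energy, and those with $n\ge2$ are dissociated by arbitrarily small perturbations.

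## I. Introduction

The defocusing NLSE,
$$iu_t+\tfrac12u_{xx}-|u|^2u=0, \tag{1}$$
models repulsive Bose–Einstein condensates and light in fibers with normal dispersion. It has no bright solitons. It does have solitons with a diverging peak, such as $1/x$ and $\kappa e^{i\kappa^2t/2}/\sinh\kappa x$. The physical role of singular solitons in self-repulsive media is discussed in Ref. [1].

The Lax pair (LP) and Darboux transformation (DT) method [2] produces many such solutions. Examples are Hone's rational solutions [3] and the singular potentials of Sakhnovich's matrix DT [4]. Elhadj, Al Sakkaf, Al Khawaja and Boudjemâa [5] applied one DT to the seed $1/x$ and found two poles that oscillate while staying together. They called this a singular soliton molecule, and inferred a robust bond from the accelerations of the poles.

The closest general theory is the inverse scattering method of Arkad'ev, Pogrebkov and Polivanov for potentials with $x^{-1}$ singularities [6]. With it, Arkad'ev [7] solved the Cauchy problem for Eq. (1) and described the singularity lines. We know Refs. [6, 7] only from their abstracts, and we claim no novelty in these two matters for simple poles with short-range tails. Their method rests on Jost solutions and the transition matrix, which call for such tails. The molecule of Ref. [5] has a nonintegrable $1/x$ tail and an eigenvalue on the real axis.

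Here, we work without scattering data and assume no decay beyond square integrability of the tails and their derivatives. No condition is placed on the spectrum, and poles may have merged. In this class we solve the Cauchy problem (Theorem 1), find the velocity of every pole (Theorem 2), and classify all molecules (Theorem 3). The explicit formulas are instances of the known DT. What is new about them is that they exhaust the molecules.

Several tools are borrowed. Grinevich and Novikov [8] developed the indefinite product for singular eigenfunctions in the KdV setting. A DT at a real eigenvalue is the double commutation method [9]. Removing eigenvalues by a DT to reach a simpler Cauchy problem is used for regular solitons in Ref. [10]. Our uniqueness proof is a Liouville argument in the spirit of Ref. [11].

In Sec. II, we construct the general singular solution. Section III treats the interaction of the poles. Section IV classifies the molecules and revisits Ref. [5]. We conclude in Sec. V.

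## II. General Singular Solution to the Local NLSE

The LP of Eq. (1) is
$$\psi_x=(-i\lambda J+U)\psi,\qquad \psi_t=(-i\lambda^2J+\lambda U+V)\psi, \tag{2}$$
where
$$J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad U=\begin{pmatrix}0&u\\u^*&0\end{pmatrix},\qquad V=\tfrac i2J(U_x-U^2).$$
The first equation reads $L\psi=\lambda\psi$ with $L=L_u=iJ(\partial_x-U)$. For any $\chi$ and $\psi$,
$$(\chi^\dagger J\psi)_x=i[(L\chi)^\dagger\psi-\chi^\dagger L\psi]. \tag{3}$$
We write $\lambda=-v/2+i\eta$ and $H^\infty=\bigcap_mH^m$.

We quote two facts about smooth solutions $q$ of Eq. (1). Data in $H^\infty(\mathbb R)$ give a global solution in $C(\mathbb R;H^\infty)$ with conserved $L^2$ norm [12]. By Visciglia's theorem [13], it obeys
$$\|q(\cdot,t)\|_\infty\to0\qquad(t\to\pm\infty). \tag{4}$$

### A. Singular profiles

Let $\mathcal K$ consist of the functions $f$ that are smooth outside a finite set, with $(x-x_0)^mf$ smooth across each exceptional point $x_0$ for some $m$. Such a function has a formal Laurent series at each point, whose lowest power is its *order* there. It has an antiderivative in $\mathcal K$, unique up to a constant, exactly when its residues vanish. Solutions of $L\psi=\lambda\psi$ are always taken in $\mathcal K^2$.

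We call $u\in\mathcal K$ a *singular profile* if:

- (a) $u$ is in $H^\infty$ outside a bounded interval;
- (b) its poles are simple;
- (c) $L\psi=\lambda\psi$ has two independent solutions for every $\lambda$, so that no logarithms occur.

A pole of $u$ with residue $r$ is a regular singular point with exponents $\pm k$, where $k=|r|$. By Gronwall's inequality, a nonzero solution cannot vanish to infinite order. It therefore has order $\pm k$ and is determined by its values on any interval. Hence $k$ is an integer, the *strength* of the pole. We put $k=0$ at regular points, and list the poles as $x_1\le\dots\le x_n$, repeated according to strength.

The Frobenius recursion is polynomial in $\lambda$ and has one solvability condition. Thus (c) holds for all $\lambda$ once it holds for infinitely many. There is then a local basis of solutions that is entire in $\lambda$, with Laurent coefficients polynomial in $\lambda$.

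For $k=1$, condition (c) says that $u=e^{i\alpha}[y^{-1}+ic_0+c_1y+O(y^2)]$, with $y=x-x_0$ and $\alpha,c_0,c_1$ real. Equation (1) itself forces this form at a smoothly moving pole.

Call $f\in\mathcal K^2$ *admissible* if every $L^mf$, $m\ge0$, has order at least $-k$ at every point. Solutions are admissible.

**Lemma 1.** *(i) If $g\in\mathcal K^2$ and $(L-\lambda)g$ is admissible, then so is $g$. (ii) If $\chi$ is a solution and $f$ is admissible, then $\chi^\dagger f$ has no residues.*

*Proof.* (i) If $g$ had order $-m<-k$, then $(L-\lambda)g$ would have order $-m-1$, because $-m$ is not an exponent. So $g$ has order at least $-k$, and induction gives the same for all powers of $L$ applied to $g$.

(ii) For $\chi$ in the local basis, $\operatorname{Res}\chi^\dagger f$ is a polynomial in $\lambda^*$ whose degree is bounded independently of $f$. By Eq. (3), replacing $f$ by $L^mf$ multiplies it by $(\lambda^*)^m$. Hence it vanishes. ∎

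### B. Darboux transformation

Let $q$ be a seed, with matrices $U_q$ and $V_q$. A *triple* consists of a constant $n\times n$ matrix $A$, a $2\times n$ matrix function $\Phi$, and a Hermitian $n\times n$ matrix function $S$, with
$$L_q\Phi=\Phi A,\qquad S_x=\Phi^\dagger\Phi,\qquad \Phi^\dagger J\Phi=i(A^\dagger S-SA). \tag{5}$$
The transformed field and the Darboux matrix are
$$u=q-2(\Phi S^{-1}\Phi^\dagger)_{12},\qquad D(\mu)=I-i\Phi S^{-1}(\mu-A^\dagger)^{-1}\Phi^\dagger J. \tag{6}$$
They do not depend on the basis of $\mathbb C^n$. The time dependence is
$$\Phi_t=-iJ\Phi A^2+U_q\Phi A+V_q\Phi,\qquad S_t=A^\dagger\Phi^\dagger\Phi+\Phi^\dagger\Phi A+i\Phi^\dagger JU_q\Phi. \tag{7}$$

We use the following standard properties (Ref. [4], Secs. 2.1 and 3), valid wherever $\det S\neq0$.

- $D(\mu)$ maps solutions of $L_q\psi=\mu\psi$ to solutions of $L_u\psi=\mu\psi$. It is invertible unless $\mu$ is an eigenvalue of $A$ or $A^\dagger$.
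- The matrix $\tilde\Phi=\Phi S^{-1}$ obeys $L_u\tilde\Phi=\tilde\Phi A^\dagger$.
- If $q$ solves Eq. (1), then Eqs. (7) are compatible with Eqs. (5) and preserve them. In that case $u$ solves Eq. (1), and $D$ intertwines the whole LP.

A *step* on a singular profile $u$ is a scalar triple $(\lambda,\phi,s)$ with entries in $\mathcal K$ and $\phi\ne0$. It gives $\tilde u=u+d$, where $d=-2\phi_1\phi_2^*/s$. With $w=s_x/s$, Eqs. (5) yield the Bäcklund relations
$$w^2=|d|^2+4\eta^2,\qquad w_x=|u|^2-|\tilde u|^2,\qquad d_x=ivd-(u+\tilde u)w. \tag{8}$$

We call a step *raising* if $s<0$ for $x\ll0$ and $s>0$ for $x\gg0$. We call it *lowering* if these signs are reversed. The step $(\lambda^*,\phi/s,-1/s)$ undoes $(\lambda,\phi,s)$, and it is raising when the latter is lowering. Replacing $(\lambda,\phi)$ by $(\lambda^*,(\phi_2^*,\phi_1^*)^T)$ does not change $d$, so we may always take $\eta\ge0$.

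**Lemma 2.** *The field $\tilde u$ is a singular profile. A lowering step removes one pole. A raising step adds one pole, and $\tilde x_j\le x_j\le\tilde x_{j+1}$. For a raising step and $x>X\ge\tilde x_{n+1}$,*
$$|\tilde u(x)|\le3\sup_{(X,\infty)}|u|+\frac1{x-X},\qquad \int_x^\infty|\tilde u|^2\ge\int_x^\infty|u|^2. \tag{9}$$
*The mirror statements hold on the left.*

*Proof.* The function $s$ increases strictly between its poles, and it has finitely many zeros, each of finite order. So $\tilde u\in\mathcal K$. Property (b) follows from $|d|\le|w|$, and (c) follows by applying $D$.

The double pole in the second of Eqs. (8) gives $\tilde k^2=k^2+\operatorname{ord}s$. At a pole of $s$, $\phi$ has order $-k$ and $s$ has order $1-2k$, so $\tilde k=k-1$. At a zero of $s$, the orders are $k$ and $2k+1$, so $\tilde k=k+1$. Elsewhere $\tilde k=k$.

Zeros and poles of $s$ alternate, which gives the counts. Let $\nu(x)$ be the number of poles to the left of $x$. For a raising step,
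$$\tilde\nu(x)-\nu(x)=1\ \text{ where } s>0,\qquad \tilde\nu(x)-\nu(x)=0\ \text{ where } s<0. \tag{10}$$
This is the stated interlacing.

Now take a half-line $(X,\infty)$ on which $|u|\le\delta$ and $s\neq0$, and put $p=|d|$. Where $p>0$, Eqs. (8) give $p_x=-w[p+2\operatorname{Re}(ud^*)/p]$, with $|w|\ge p$.

- If $s>0$, then $p_x\le-(p-2\delta)^2$ wherever $p>2\delta$. Hence $p\le2\delta+1/(x-X)$.
- If $s<0$, then $p_x\ge(p-2\delta)^2$ wherever $p>2\delta$. Since $p$ cannot blow up, $p\le2\delta$.

So $d$ and $w$ are bounded near $+\infty$. Integrating $p^2\le2|u|p-w_x$ shows that $d\in L^2$ there. Differentiating Eqs. (8) repeatedly then gives (a), and $|w|\to2|\eta|$.

For a raising step, Eq. (10) shows that $u$ is regular and $s>0$ to the right of $\tilde x_{n+1}$. This gives the first bound in Eq. (9). The two integrals in the second differ by $w(x)-2|\eta|\ge0$. ∎

Next we relate steps to triples. Let $(A,\Phi,S)$ be a triple on a smooth seed $q$, with $1/\det S\in\mathcal K$, that produces a singular profile $u$. Put
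$$\hat A=\begin{pmatrix}A&b\\0&\lambda\end{pmatrix},\qquad \hat\Phi=(\Phi,\ \phi+\Phi a),\qquad \hat S=\begin{pmatrix}S&Sa\\a^\dagger S&s+a^\dagger Sa\end{pmatrix}. \tag{11}$$
With $M=\Phi S^{-1}\Phi^\dagger$ we have $L_q=L_u+i(MJ-JM)$. Substituting block by block shows that (11) satisfies Eqs. (5) exactly when $(\lambda,\phi,s)$ satisfies them for $u$ and
$$a_x=\tilde\Phi^\dagger\phi,\qquad b=(A-\lambda)a+i\tilde\Phi^\dagger J\phi. \tag{12}$$
Since $\hat\Phi\hat S^{-1}\hat\Phi^\dagger=M+\phi\phi^\dagger/s$, the enlarged triple produces $\tilde u$.

Every step on $u$ can be absorbed in this way. By Lemma 1, the columns of $\tilde\Phi$ are admissible and $a\in\mathcal K^n$ exists. By Eq. (3), $b$ is constant. By Lemma 1(i) applied to $q$, $\hat\Phi$ is smooth, and therefore so is $\hat S$.

Call a triple on $q\in H^\infty(\mathbb R)$ *proper* if $S<0$ for $x\ll0$ and $S>0$ for $x\gg0$. Take any basis in which $A$ is upper triangular. The leading $l\times l$ blocks $S_l$ belong to triples, which produce fields $u^{(0)}=q,\dots,u^{(n)}=u$. By Eq. (11) and induction, consecutive fields differ by a step with $s_l=\det S_l/\det S_{l-1}$. Each step is raising, by Sylvester's criterion. Lemma 2 now has three consequences.

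**(P1)** The field $u$ is a singular profile with $n$ poles. By Eq. (10), $\nu(x)$ is the number of positive eigenvalues of $S(x)$ for all but finitely many $x$. These eigenvalues are nondecreasing, so $x_j$ is the unique point where the $j$th largest one changes sign. Hence $x_j$ varies continuously in any continuous family of proper triples.

**(P2)** The restriction to an $A$-invariant subspace $E$ of dimension $l$ is proper, and its poles obey
$$x_j\le x_j^E\le x_{j+n-l}. \tag{13}$$

**(P3)** At distance $\rho>0$ from $[x_1,x_n]$,
$$|u|\le3^n\|q\|_\infty+C_n/\rho. \tag{14}$$
This follows by iterating Eq. (9) with $x-X=\rho/2$. Moreover, the mass $\int|u|^2$ beyond any such distance is at least that of $q$.

### C. Removal of the poles

We use Pontryagin's theorem [14]. It states that a self-adjoint operator in a Pontryagin space with $\varkappa\ge1$ negative squares has a $\varkappa$-dimensional nonpositive invariant subspace in its domain. In particular, it has an eigenvector $e$ with $[e,e]\le0$.

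**Lemma 3.** *Every singular profile with $n\ge1$ admits a lowering step.*

*Proof.* Let $\mathcal X$ be the space of admissible functions with $H^\infty$ tails, and let $\mathcal X_c$ be the subspace with compact support. Put $[f,g]=\mathrm{f.p.}\int f^\dagger g\,dx$. The finite part is the constant term, as $\varepsilon\to0$, of the integral with the intervals $|x-x_j|<\varepsilon$ removed. The finite part of the integral of a derivative receives no contribution from the poles. So $L$ is symmetric on $\mathcal X$, by Eq. (3).

The form is nondegenerate, since $\mathcal X$ contains all test functions supported away from the poles. It is positive on the functions without poles, which have finite codimension.

It also has a negative vector. Multiply a solution of order $-k$ at $x_1$ by $\zeta((x-x_1)/\varepsilon)$, where $0\le\zeta\le1$ is an even cutoff equal to $1$ near $0$. The result $f$ satisfies
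$$[f,f]\sim-c\,\varepsilon^{1-2k}\int(1-\zeta^2)y^{-2k}dy<0,\qquad c>0.$$

Choose $e_1,\dots,e_\varkappa$ spanning a maximal negative subspace, with $[e_i,e_j]=-\delta_{ij}$. Complete $\mathcal X$ in the norm $\|f\|^2=[f,f]+2\sum_i|[e_i,f]|^2$ to a Pontryagin space $\Pi$. For $f$ supported outside a fixed interval around the poles, $\|f\|\le C\|f\|_{L^2}$. Hence $\mathcal X_c$ is dense in $\Pi$.

*Claim: if $e\in\Pi$ and $[e,(L-\lambda^*)f]=0$ for all $f\in\mathcal X_c$, then $e\in\mathcal X$ and $Le=\lambda e$.*

Let $Y$ be a fundamental matrix at $\lambda$. By Eq. (3), the equation $(L-\lambda^*)f=g$ is equivalent to $(Y^\dagger Jf)_x=-iY^\dagger g$. By Lemma 1, it is solvable in $\mathcal X_c$ whenever $g\in\mathcal X_c$ is orthogonal to both columns of $Y$. So on $\mathcal X_c$ the functional $[e,\cdot]$ equals $[\phi,\cdot]$ for some solution $\phi$. Continuity of this functional forces $\phi$ to have $L^2$ tails. These are $H^\infty$ tails by the differential equation. Density gives $e=\phi$, which proves the claim.

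We now find an eigenfunction $\phi\in\mathcal X$ with $[\phi,\phi]\le0$. If $L$ has a nonreal eigenvalue on $\mathcal X$, its eigenfunction has $[\phi,\phi]=0$ by symmetry.

Otherwise the claim shows that $L-\lambda$ has dense range for every nonreal $\lambda$. The functionals $f\mapsto[e_i,Lf]=[Le_i,f]$ are bounded. Thus $L$ is a bounded perturbation of an operator that is symmetric for the Hilbert norm, and $L-\lambda$ is bounded below when $|\operatorname{Im}\lambda|$ is large. The closure of $L$ is therefore self-adjoint in $\Pi$. Pontryagin's theorem and the claim supply $\phi$.

By Lemma 1, $|\phi|^2$ has an antiderivative $s\in\mathcal K$ with $s(-\infty)=0$. The difference $\phi^\dagger J\phi-2\eta s$ is constant by Eq. (3), and it vanishes at $-\infty$. So $(\lambda,\phi,s)$ is a step. Finally, $s>0$ for $x\ll0$, while $s=[\phi,\phi]-\int_x^\infty|\phi|^2<0$ for $x\gg0$. ∎

Apply Lemma 3 $n$ times, invert the steps, and absorb them by Eq. (11). This shows that **every singular profile comes from a proper triple on a seed in $H^\infty(\mathbb R)$, with all $\eta_j\ge0$.**

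### D. Time evolution

A *singular solution* is a family of singular profiles $u(\cdot,t)$ with the following properties.

- The poles form a closed set in the $(x,t)$ plane, off which $u$ is a smooth solution of Eq. (1).
- On bounded time intervals the poles are bounded, and $u$ and each of its $x$ derivatives are bounded for large $|x|$.
- For all but finitely many $\lambda$, the LP has a fundamental matrix off the poles whose entries lie in $\mathcal K$ at each $t$.

The last property is the rule that couples the two sides of a pole.

**Theorem 1.** *Every singular profile with $n$ poles is the initial value of exactly one singular solution. For all $t\in\mathbb R$, this solution is given by Eq. (6). Here $q$ is a smooth solution of Eq. (1), the triple is proper, and $A$ has eigenvalues $\lambda_j=-v_j/2+i\eta_j$ with $\eta_j\ge0$. In particular, $n$ is conserved and each $x_j(t)$ is continuous.*

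*Existence.* Represent the initial profile by a proper triple with $A$ upper triangular. Evolve $q$ by Eq. (1) and the triple by the linear equations (7). We must show that the triple stays proper.

In Eq. (11) put $e=(-a,1)^T$. Then $\phi=\hat\Phi e$, and $s=e^\dagger\hat Se$ is stationary with respect to $a$. Also $\hat Ae=\lambda e+(i\tilde\Phi^\dagger J\phi,0)^T$ by Eq. (12). Equations (7) therefore give $s_t=e^\dagger\hat S_te=-v|\phi|^2+i\phi^\dagger JU\phi$. Wherever $\det S_{l-1}\neq0$, it follows that
$$|\partial_ts_l+v_l\,\partial_xs_l|\le|u^{(l-1)}|\,\partial_xs_l. \tag{15}$$

Suppose that $S_{l-1}$ is proper at all times. By (P1) and (P3), $|u^{(l-1)}|\le\delta$ for some $\delta$ when $0\le t\le T$ and $x$ is large. Take $c\ge|v_l|+\delta$, and take $X$ large, with $s_l(X,0)>0$. By Eq. (15), $s_l$ does not decrease along the line $x=X+ct$. So $S_l>0$ on this line and to its right. The left side and negative times are treated in the same way.

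Thus the triple is proper at all times. The tail bounds follow from Eqs. (14) and (8). The matrix $D$ supplies the fundamental matrix of the LP.

*Uniqueness.* We first recall the Weyl solutions $\psi_\pm$ of a smooth field $q$, which decay at $\pm\infty$ for $\eta>0$. The time equation preserves this decay, because its coefficients are bounded in $x$. By Eq. (3), the ratio $m=\psi_{+1}/\psi_{+2}$ has $|m|<1$. From Eqs. (2),
$$m(x)=-\int_x^\infty e^{2i\lambda(y-x)}(q-q^*m^2)\,dy, \tag{16}$$
$$(\log\psi_{+2})_x=i\lambda+q^*m,\qquad (\log\psi_{+2})_t=i\lambda^2+\tfrac i2|q|^2+(\lambda q^*-\tfrac i2q_x^*)m. \tag{17}$$
For $\eta\ge2\|q\|_\infty+1$, integration by parts in Eq. (16) gives $m=q/(2i\lambda)+O(\lambda^{-2})$. The right sides of Eqs. (17) are then $i\lambda+O(1/\lambda)$ and $i\lambda^2+O(1/\lambda)$. Similar formulas hold for $\psi_-$. The formulas for $\psi_+$ also apply directly to a singular solution, to the right of its poles.

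Let $u$ be any singular solution, and let $X$ lie to the right of its poles for $0\le t\le T$. For $x$ outside a finite set, let $P(\lambda)$ propagate the LP from $(X,0)$ to $(X,T)$ and then to $(x,T)$. It is entire in $\lambda$, and $\det P=1$.

At each fixed time, $u$ arises from a smooth seed by raising steps. The product of their Darboux matrices is $I+O(1/\lambda)$, so $P$ has finite order. For large $\lambda$ this product is bounded as $|x|\to\infty$, because each $w$ is. It therefore maps the Weyl solutions of the seed to those of $u$.

Normalize $W=(\psi_-,\psi_+)$ at each point by $W_{22}=\det W=1$. Then $W=I+O(1/\lambda)$ for large $\lambda$ in some half-plane $\eta\ge\Lambda$. By the coupling rule, $P$ carries Weyl solutions to Weyl solutions. Equations (17) and $\det P=1$ now give
$$P=W(x,T)\,e^{-i[\lambda(x-X)+\lambda^2T+O(1/\lambda)]J}\,W(X,0)^{-1}.$$

Two solutions with the same data share $W(X,0)$. Their propagators thus satisfy $P_1P_2^{-1}=I+O(1/\lambda)$ for $\eta\ge\Lambda$, and by conjugation also for $\eta\le-\Lambda$. The Phragmén–Lindelöf theorem bounds $P_1P_2^{-1}$ in the remaining strip. Liouville's theorem gives $P_1=P_2$. Differentiating in $x$ shows that the solutions agree at time $T$. Negative times are similar. ∎

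## III. Interactions of Singular Solitons

The seed $q$ in Theorem 1 is the radiation carried by the solution. We now label the eigenvalues so that $v_1\le\dots\le v_n$.

**Theorem 2.** *For every singular solution,*
$$\lim_{t\to+\infty}\frac{x_j(t)}t=v_j,\qquad \lim_{t\to-\infty}\frac{x_j(t)}t=v_{n+1-j}. \tag{18}$$
*If the eigenvalues are distinct and nonreal, then $x_j(t)=v_jt+O(1)$ as $t\to+\infty$.*

*Proof.* We treat $t\to+\infty$, the other limit being symmetric. It suffices to prove, for every proper triple, the upper bound on its last pole and the mirror lower bound on its first pole. Indeed, choose an invariant subspace $E$ carrying $\lambda_1,\dots,\lambda_j$, and another one, $F$, carrying $\lambda_j,\dots,\lambda_n$. Then Eq. (13) gives $x_1^F\le x_j\le x_j^E$.

Let $v$ be the largest velocity, and fix $\varepsilon>0$. We use induction on $l$. Suppose that the poles of $u^{(l-1)}$ lie to the left of $(v+\varepsilon/2)t$ for large $t$. By Eqs. (4) and (14), there is a $T$ such that $|u^{(l-1)}|\le\varepsilon$ for $t\ge T$ and $x\ge(v+\varepsilon)t$.

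Choose $X\ge0$ so that $s_l>0$ at time $T$ on the line $x=X+(v+\varepsilon)t$. By Eq. (15), $s_l$ stays positive along this line. So all poles of $u^{(l)}$ stay to its left. Since $\varepsilon$ is arbitrary, $\limsup x_n/t\le v$.

Now let the eigenvalues be distinct and nonreal. Equation (16) gives $\|m\|_p\le\|q\|_p/\eta$ for $p=2,\infty$. By Eqs. (17), the Weyl solutions of both LP equations can be normalized as
$$\psi_+=e^{i\lambda x+i\lambda^2t}\rho_+(m,1)^T,\qquad \psi_-=e^{-i\lambda x-i\lambda^2t}\rho_-(1,m_-)^T.$$
Here $\rho_+=\exp(-\int_x^\infty q^*m)$, and similarly for $\rho_-$. Thus $|\log\rho_\pm|\le\|q\|_2^2/\eta$, and $m,m_-\to0$ uniformly in $x$ by Eq. (4).

Diagonalize $A$. Each column of $\Phi$ is $\phi_j=a_j\psi_-(\lambda_j)+b_j\psi_+(\lambda_j)$. Both constants are nonzero, since $S_{jj}=\phi_j^\dagger J\phi_j/2\eta_j$ changes sign. For $x\ge vt+X$, with $X$ and $t$ large, each $\phi_j$ is therefore a nonzero multiple of a vector uniformly close to $(1,0)^T$.

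By Eqs. (5), $S$ is then congruent to a matrix close to $[\,i(\lambda_j^*-\lambda_k)]^{-1}$. This is the Gram matrix of the functions $e^{-i\lambda_jx}$ on $(-\infty,0)$, so it is positive definite. Hence $x_n\le vt+X$. ∎

The energy of a singular field is naturally defined by the finite part,
$$\mathcal E[u]=\tfrac12\,\mathrm{f.p.}\!\int(|u_x|^2+|u|^4)\,dx.$$
For one step, put $h=u+\tilde u$. Equations (8) give
$$|\tilde u_x|^2+|\tilde u|^4-|u_x|^2-|u|^4=\partial_x\Big[v\operatorname{Re}(ih^*d)-v^2w-\tfrac12w|h|^2-\tfrac16w^3+2\eta^2w\Big].$$
For a raising step, $w(\pm\infty)=\pm2\eta$. Summing over the steps, we obtain
$$\mathcal E[u]=\mathcal E[q]+\sum_{j=1}^n\Big(\tfrac83\eta_j^3-2\eta_jv_j^2\Big). \tag{19}$$
Each term of the sum is the energy of one isolated soliton. The binding energy is therefore exactly zero.

## IV. All Molecule Solutions to the Local NLSE

We call a singular solution with $n\ge1$ a *molecule* if it stays localized for $t\ge0$. This means that $x_n(t)-x_1(t)$ is bounded, and that the mass at distance greater than $R$ from $[x_1(t),x_n(t)]$ tends to zero as $R\to\infty$, uniformly in $t$.

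Take $q=0$, a diagonal $A$, and $0\le\eta_1<\dots<\eta_n$. For real $\xi_j$ and $\alpha_j$, put
$$\theta_j=\eta_j(x-\xi_j-v_jt)+i\big[\tfrac12v_jx+(\eta_j^2-\tfrac14v_j^2)t+\alpha_j\big].$$
With columns $(e^{\theta_j},e^{-\theta_j})^T$ for $\Phi$, Eqs. (5)–(7) give
$$u=-2\sum_{j,k}e^{\theta_j}(S^{-1})_{jk}\,e^{-\theta_k^*},\qquad S_{jk}=\frac{2\sinh(\theta_j^*+\theta_k)}{i(\lambda_j^*-\lambda_k)}. \tag{20}$$
If $\eta_1=0$, the first diagonal entry is $S_{11}=2(x-\xi_1-v_1t)$.

These triples are proper. For $z\ne0$, the derivative of $z^\dagger Sz$ is at least $|\sum_jz_je^{\theta_j}|^2$, which is not integrable at $+\infty$. So $z^\dagger Sz$ increases to $+\infty$. By compactness of the unit sphere, $S>0$ for large $x$. The second row of $\Phi$ gives $S<0$ near $-\infty$.

**Theorem 3.** *The molecules of Eq. (1) are exactly the solutions (20) with $v_1=\dots=v_n$.*

*Proof.* If all $v_j=v$, then $S$ depends only on $x-vt$ and on the phases $\eta_j^2t+\alpha_j$. These phases range in a compact torus. By (P1), $x_j-vt$ is bounded. By Eq. (14), the mass beyond distance $R$ is at most $2C_n^2/R$. So the solution is a molecule.

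Conversely, let $u$ be a molecule, represented as in Theorem 1.

*The velocities are equal.* This follows from Eq. (18). A Galilean boost shifts $A$ by a real constant, so we may assume that all $v_j=0$.

*There is no radiation.* Given $\varepsilon$, (P3) provides an interval of fixed length $\ell$ outside which $q(\cdot,t)$ has mass less than $\varepsilon$. Then $\|q\|_2^2\le\varepsilon+\ell\,\|q(\cdot,t)\|_\infty^2$. Mass conservation and Eq. (4) give $q=0$.

It follows that every eigenvector $z$ of $A$ gives a column $\phi=\Phi z$ with $\phi_1\phi_2\ne0$. Indeed, for $q=0$ a component that vanishes at one point vanishes identically. If $\eta>0$, the function $s=\phi^\dagger J\phi/2\eta$ would then not change sign. If $\eta=0$, then $|\phi_1|=|\phi_2|$, so $\phi=0$ and $s$ would be constant. Both cases contradict properness.

*The eigenvalues are simple.* Otherwise, restrict the triple to a two-dimensional invariant subspace $E$ with the single eigenvalue $i\eta$. If $A$ were scalar on $E$, some eigenvector would have $\phi_1=0$. So in a suitable basis $A=i\eta+N$, where $N=\begin{pmatrix}0&1\\0&0\end{pmatrix}$.

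Fix $x$. By Eqs. (7), the first column $\phi$ of $\Phi$ has $|\phi_1|$ and $|\phi_2|$ independent of $t$. The second column is $2\eta tJ\phi+O(1)$. Also $S_t=N^\dagger\Phi^\dagger\Phi+\Phi^\dagger\Phi N$. Hence $S_{11}$ is constant, and
$$S_{12}=t|\phi|^2+O(1),\qquad S_{22}=2\eta t^2\,\phi^\dagger J\phi+O(t).$$
Using $2\eta S_{11}=\phi^\dagger J\phi$, we find
$$\det S=-4|\phi_1\phi_2|^2t^2+O(t)<0$$
for large $t$. By (P1), the two poles then lie on opposite sides of $x$. Since $x$ is arbitrary, $x_1^E\to-\infty$ and $x_2^E\to+\infty$. By Eq. (13), $x_n-x_1$ is unbounded, a contradiction.

Thus $A$ is diagonalizable with distinct $\eta_j\ge0$. Rescale each eigenvector so that $\phi_1\phi_2=1$. The columns of $\Phi$ become $(e^{\theta_j},e^{-\theta_j})^T$, and Eqs. (5) and (7) give Eq. (20). ∎

Three consequences follow.

**(i) Structure of a molecule.** In its rest frame, a molecule is quasiperiodic in time. It consists of $n$ solitons of the $1/\sinh$ type with distinct widths, or of $n-1$ such solitons and one algebraic soliton $1/x$. Applying Eq. (13) to each eigenvector gives, in this frame,
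$$x_1(t)\le\xi_j\le x_n(t)\qquad\text{for all } j \text{ and } t. \tag{21}$$

**(ii) The two-pole molecule.** Take $n=2$, $v_j=0$ and $\eta_1=\xi_1=\alpha_1=0$, and write $\eta=\eta_2$, $\xi=\xi_2$. With $y=x-\xi$ and $\beta=\eta^2t+\alpha_2$, Eq. (20) becomes
$$u=\eta\,\frac{\sinh2\eta y-2\eta x\,e^{2i\beta}}{\eta x\sinh2\eta y-\cosh2\eta y+\cos2\beta}.$$
Up to constant phases, the three regimes of Ref. [5] are $(\eta,\xi)=(\tfrac12,0)$, $(\tfrac14,-6\ln2)$ and $(1,\ln2)$.

By Eq. (21), the poles can meet only if $\xi=0$. In that case they do meet whenever $\cos2\beta=1$, forming a pole $2/x$ of strength two. In the third regime, which Ref. [5] describes as coalescing, they always remain at least $\ln2$ apart.

**(iii) Dissociation.** Take any molecule with $n\ge2$, and change the $v_j$ in Eq. (20) by small, distinct amounts. As these amounts tend to zero, the initial poles converge to those of the molecule, by (P1). By Eq. (14), the initial profile converges uniformly and in $L^2$ outside any neighborhood of the poles. Nevertheless, by Theorem 2, all $n$ poles separate linearly in time.

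Every such molecule is therefore unstable, in agreement with Eq. (19). The potential computed in Ref. [5] describes the motion along one orbit and is not a barrier against dissociation. Radiation alone does not break the cluster when all $\eta_j>0$: by Theorem 2, the poles stay at bounded distance on any seed, provided that the eigenvalues are unchanged.

## V. Conclusion

We have shown that the DT generates every singular solution of the defocusing NLSE with $H^\infty$ tails. Pontryagin's theorem removes the poles one at a time, and the interlacing of successive poles controls their motion without scattering data. This yields the global evolution, the velocity of every pole, and the complete list of molecules. The molecules are held together by equal velocities and have no binding energy.

When $A$ has a real or multiple eigenvalue and radiation is present, we have located the poles only up to $o(t)$. The sharp rate in that case remains open, as do the corresponding questions for the nonlocal equations of Ref. [5].
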